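\documentclass[10pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\cW{{\mathcal W}}
\def\HHH{{\mathscr H}}
\def\eps{\varepsilon}
\def\1{{\mathbf 1}}
\def\ress{r_{\rm ess}}
\def\oess{\omega_{\rm ess}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\begin{document}

\title[The Krein-Rutman theorem without compactness]{On the Krein-Rutman theorem without compactness:\\ optimal spectral bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

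\subsection{Framework and the main results}

In this work, we sharpen in Lebesgue spaces the Krein-Rutman theorem of Fonte Sanchez, Gabriel and Mischler \cite[Thm.~1.1]{FGM}. We only ask the regular part of the semigroup to gain some integrability, with neither strong compactness nor a Doblin-Harris condition, and we obtain

- an explicit and optimal bound on the essential spectrum;

- constructive bounds on the number of eigenvalues beyond it, with optimal exponents in the case of a single operator.

\smallskip
We consider the complex Banach lattice $X:=L^p(E,\mu)$, where $\mu$ is $\sigma$-finite, so that weighted spaces are included. We fix
$$
1<p<q<\infty,\qquad \frac1\alpha:=\frac1p-\frac1q,\qquad \varrho:=\sqrt{\frac{p-1}{q-1}}\in(0,1).
$$
Primes denote conjugate exponents. Unless otherwise stated, $C\ge1$ and $c\in(0,1)$ are computable constants which depend only on $p$ and $q$.

We write $r(T)$ and $\ress(T)$ for the spectral radius and the essential spectral radius of an operator $T$. For $\theta>\ress(T)$, we denote by $\cN(T,\theta)$ the number of eigenvalues of modulus at least $\theta$, counted with algebraic multiplicity. The essential growth bound of a semigroup $S$ is defined by $\ress(S(t))=e^{t\oess(S)}$ for $t>0$.

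\smallskip
$\bullet$ {\bf Gain of integrability.} For a positive operator $K$ on $X$ and $M>0$, we consider the condition

{\bf (H$_M$)} there exists $w\ge0$ with $\|w\|_{\alpha}\le1$ such that
$$
\langle Kf,g\rangle\le M\|f\|_p\|wg\|_{q'},\quad\forall\,f\in X_+,\ g\in X'_+.
$$
This condition implies $\|K\|\le M$, and it passes to any positive operator below $K$. When $\mu$ is a probability measure and $w=1$, it is the hyperboundedness estimate $\|K\|_{p\to q}\le M$.

We denote by $\HHH$ the norm closure of the set of operators satisfying (H$_M$) for some $M$. If $m$ is a weight such that $\mu(m\le R)<\infty$ for all $R$, then $\HHH$ contains every positive bounded operator $K:X\to L^q\cap L^p_m$, since $\1_{m\le R}K\to K$. It also contains every positive compact operator, as one sees by composing with conditional expectations on finite families of sets.

\smallskip
$\bullet$ {\bf Splitting structure.} Let $S$ be a positive strongly continuous semigroup on $X$, with generator $\cL$ and spectral bound $\lambda_1:=s(\cL)$. We assume

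{\bf (HS)} there exist strongly continuous families of positive operators $V(t)$, $W(t)$ and constants $C_0$ and $\kappa<\kappa_0\le\lambda_1$ such that $W(t)\in\HHH$ for a.e. $t>0$ and
\begin{equation}\label{eq:split}
S=V+W*S,\qquad \|V(t)\|,\ \|W(t)\|\le C_0e^{\kappa t}.
\end{equation}
Here $(W*S)(t):=\int_0^tW(t-s)S(s)\,ds$. We then define
$$
\cW(\lambda):=\int_0^\infty e^{-\lambda t}W(t)\,dt,\qquad
\lambda_\varrho:=\inf\{\lambda>\kappa;\ \varrho\, r(\cW(\lambda))<1\}.
$$

\begin{theo}\label{theo:main}
Assume {\rm (HS)}.

(1) There holds
\begin{equation}\label{eq:main}
\oess(S)\le\lambda_\varrho\le\lambda_1-\frac{\kappa_0-\kappa}{2}\,
\frac{\log(1/\varrho)}{\log(1/\varrho)+\log\frac{2C_0}{\kappa_0-\kappa}}<\lambda_1 .
\end{equation}

(2) For any $\lambda>\lambda_\varrho$, the spectrum of $\cL$ in $\{\Re z\ge\lambda\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. The only one with real part $\lambda_1$ is $\lambda_1$, and it has eigenvectors $f_1\ge0$ for $\cL$ and $\phi_1\ge0$ for $\cL^*$. If $S$ is irreducible, then $\lambda_1$ is algebraically simple, $f_1,\phi_1>0$ a.e., and, normalizing $\langle f_1,\phi_1\rangle=1$, there exist $C_1,\eps>0$ such that
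$$
\|e^{-\lambda_1t}S(t)f-\langle f,\phi_1\rangle f_1\|\le C_1e^{-\eps t}\|f\|,\quad\forall\,t\ge0,\ f\in X.
$$

(3) If $e^{-\kappa t}W(t)$ satisfies {\rm (H$_M$)} with $M$ and $w$ independent of $t$, then the total multiplicity of the eigenvalues in $\{\Re z\ge\lambda\}$ is bounded by a constructive function of $p$, $q$, $C_0$, $M$ and $\lambda-\lambda_\varrho>0$ only.
\end{theo}

The size of $W$ as an operator into $L^q$ plays no role in \eqref{eq:main}. For the usual splitting of the generator, the bound takes a simple form.

\begin{cor}\label{cor:AB}
Let $\cL=\cA+\cB$, where $\cA$ is a positive bounded operator and $\cB$ generates a positive semigroup $S_\cB$. If, for some $\ell\ge1$, the convolution power $(S_\cB\cA)^{(*\ell)}(t)$ belongs to $\HHH$ for a.e. $t$, then
$$
\oess(S_\cL)\le s(\cB+\varrho^{1/\ell}\cA).
$$
\end{cor}

Our second result concerns a single operator. No symmetry, irreducibility or power boundedness is assumed.

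\begin{theo}\label{theo:op}
(1) For any $T\in\HHH$, there holds
$$
\ress(T)\le\sqrt{\frac{p-1}{q-1}}\;r(T).
$$
(2) If $T$ satisfies {\rm (H$_M$)} and $\|T\|=1$, as a Markov operator does, then
$$
\cN(T,\varrho+\eps)\le C\eps^{-C}M^\alpha,\quad\forall\,\eps\in(0,1).
$$
(3) If $T$ satisfies {\rm (H$_M$)} and $r(T)=1$, then
$$
\cN(T,\varrho^{1-\tau})\le(CM)^{\alpha/\tau},\quad\forall\,\tau\in(0,1].
$$
\end{theo}

\begin{theo}\label{theo:opt}
For all $1<p<q<\infty$, equality may hold in Theorem~\ref{theo:op}-(1), in the first inequality of \eqref{eq:main}, and in Corollary~\ref{cor:AB} for every $\ell$. The exponent $\alpha$ in Theorem~\ref{theo:op}-(2) cannot be lowered. For no $\tau\in(0,1]$ can the exponent $\alpha/\tau$ in Theorem~\ref{theo:op}-(3) be lowered.
\end{theo}

\subsection{Discussion about the main results}

\subsubsection{\bf The Krein-Rutman theorem and compactness}
In \cite[Thm.~1.1]{FGM}, weak compactness of $W$ yields the first eigentriplet. The model case is $W(t):X\to L^q\cap L^p_m$, see \cite[Lem.~2.13 and Rk.~2.14]{FGM}. Irreducibility and aperiodicity then give convergence without rate. A spectral gap is obtained there either from strong compactness of $W$, in part (4), or from a Doblin-Harris condition, in part (5).

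For positive splittings in $L^p$, Theorem~\ref{theo:main} reaches the conclusion of part (4) in the weakly compact model case, and it adds the quantitative information \eqref{eq:main} and (3). When $W$ is compact, we may let $q\to\infty$ and we recover the classical bound $\oess(S)\le\kappa$, see Voigt \cite{Voigt}. A recent criterion by domination with compact operators is due to Villemonais \cite{Vil}.

\subsubsection{\bf Hyperbounded operators}
Simon and H{\o}egh-Krohn \cite{SH} asked whether a symmetric, ergodic and hyperbounded Markov operator has a spectral gap. Miclo \cite{Miclo} proved that it does, by means of higher order Cheeger inequalities, which also give an estimate on a higher eigenvalue. We refer to Gong and Wu \cite{GW} and to Wang \cite{Wang} for related criteria, and to Gross \cite{Gross72} for an early bound on the multiplicity of the top eigenvalue.

The closest work to ours is that of Gl\"uck \cite{Gluck}. He pointed out that the strict inequality $\ress(T)<r(T)$, for a positive hyperbounded $T$ with $r(T)>0$, follows from theorems of Lotz \cite{Lotz} and Mart\'inez \cite{Mar}, which only need uniform $p$-integrability. In particular, the mere fact that $\oess(S)<\lambda_1$ can be deduced from these theorems, and we do not claim it as new. Gl\"uck also obtained, through ultraproducts, a non explicit uniform bound on $\ress(T)$ which depends on norms of $T$. For convolution operators on compact abelian groups, related bounds on Fourier coefficients are found in \cite{GHR}.

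To our knowledge, the optimal constant $\varrho$, the resulting bounds on $\oess$ and the counting estimates are new. The constant and the estimate in Theorem~\ref{theo:op}-(2) seem to be new even for symmetric Markov operators.

\subsubsection{\bf Hypotheses and proof}
It is classical that a Markov operator with $\|P\|_{p\to q}=1$ contracts centered functions of $L^2$ by the factor $\varrho$, see Ahlswede and G\'acs \cite{AG}. Their observation applies around any extremal pair of the $L^p$-$L^q$ inequality, whatever the value of the norm. We therefore remove extremal pairs one after another, and we show that the means of the resulting pieces account for only $O(M^\alpha)$ dimensions. This is close in spirit to the reduction of correlations by conditioning in \cite{BRS}. We then pass to general positive operators with the help of Lewis' lemma \cite{Lewis} and of the Schur test, and to semigroups with a convolution estimate of Weis \cite{Weis}.

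Let us state the limits of these results. We do not treat the weakly dissipative case $\kappa=\lambda_1$, splittings without sign, or other Banach lattices. The rate $\eps$ in Theorem~\ref{theo:main}-(2) is not constructive, and it cannot be bounded from below under (HS) and irreducibility alone. Indeed, the symmetric two-state chain with jump rate $\delta\le1$ satisfies (HS) uniformly, with $\cB=-I$, while its gap is $2\delta$.

\subsection{Some examples of applications}

\subsubsection{Logarithmic Sobolev inequalities}
If $S$ is a positive semigroup and $S(t)\in\HHH$ for one $t>0$, Theorem~\ref{theo:op}-(1) gives
$$
\oess(S)\le\lambda_1-\frac1{2t}\log\frac{q-1}{p-1}.
$$
Consider for instance a symmetric Markov semigroup on a probability space such that ${\rm Ent}(f^2)\le2a\langle-\cL f,f\rangle+b\|f\|_2^2$. By Gross' theorem \cite{Gross75}, $S(t)$ maps $L^2$ into $L^q$ for $q=1+e^{2t/a}$. The essential spectrum of $-\cL$ is thus contained in $[1/a,\infty)$, whatever the defect $b$. The Ornstein-Uhlenbeck semigroup in infinite dimension shows that this is optimal.

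\subsubsection{Mutation-selection equation}
In Section~\ref{ssec:Cantor}, we consider the model of \cite[Sec.~12]{FGM} with the Cantor measure as mutation kernel. In that case, no convolution power of $S_\cB\cA$ is compact and the kernel of the semigroup is singular.

\subsection{Organization of the paper}
Section~\ref{sec:finite} contains the key estimate, on finite sets. We prove Theorem~\ref{theo:op} in Section~\ref{sec:op}, and Theorem~\ref{theo:main} and Corollary~\ref{cor:AB} in Section~\ref{sec:sg}. Section~\ref{sec:ex} is devoted to Theorem~\ref{theo:opt} and to the mutation-selection equation.

\section{Correlations on finite sets}\label{sec:finite}

In this section, $\pi$ is a probability measure on a product $A\times B$ of finite sets, with marginals $\pi_1$ and $\pi_2$ of full support. The letters $f$ and $g$ denote real functions on $A$ and $B$ respectively. Their norms are taken with respect to $\pi_1$ and $\pi_2$, and we also view them as functions on $A\times B$.

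We define the Markov operator $P$ by $\pi_2(g\,Pf)=\pi(fg)$. We denote by $n(\pi,\theta)$ the number of singular values of $P:L^2(\pi_1)\to L^2(\pi_2)$ larger than $\theta$, and we assume
\begin{equation}\label{eq:Phyp}
\|P\|_{p\to q}\le M,\qquad D:=M^\alpha\ge1 .
\end{equation}

\begin{prop}\label{prop:finite}
Under \eqref{eq:Phyp}, there holds $n(\pi,\varrho+\eps)\le C\eps^{-C}D$ for any $\eps\in(0,1)$.
\end{prop}

We start with the decomposition of $\pi$ into weakly correlated pieces.

\begin{lem}\label{lem:greedy}
Let $a\in(p,q)$, $\tilde\varrho:=\sqrt{(a-1)/(q-1)}$ and $m>0$. There exists a finite decomposition $\pi=\pi'+\sum_j\xi_j\nu_j$, with $\pi'\ge0$, $\xi_j>0$ and probability measures $\nu_j$, such that

(i) $\pi'(fg)\le m\|f\|_a\|g\|_{q'}$ for all $f,g$;

(ii) $\nu_j(fg)\le\nu_j(f)\nu_j(g)+\frac12\tilde\varrho\,\nu_j(f^2+g^2)$ for all $f,g$;

(iii) the first marginal of $\nu_j$ is $k_j\pi_1$, with $\|k_j\|_{p'/a'}\le(M/m)^{a'}$.
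\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
We start from $\pi':=\pi$. As long as (i) fails, we choose $F,G\ge0$ which maximize $\pi'(FG)$ under the constraint $\|F\|_a=\|G\|_{q'}=1$. We denote by $m'>m$ the maximum and we set $\nu:=FG\pi'/m'$. We then subtract from $\pi'$ the largest multiple of $\nu$ which leaves it nonnegative. The support of $\pi'$ shrinks at each step, so that the procedure stops.

It remains to check (ii) and (iii) for such a measure $\nu$. Comparing $(F,G)$ with $(Fe^{tf},Ge^{tg})$, we have
$$
\log\nu(e^{t(f+g)})\le\frac1a\log\pi_1(F^ae^{atf})+\frac1{q'}\log\pi_2(G^{q'}e^{q'tg}),\quad\forall\,t\in\R,
$$
with equality at $t=0$. At first order, we find that the marginals of $\nu$ are $F^a\pi_1$ and $G^{q'}\pi_2$. At second order, we find $\Var_\nu(f+g)\le a\Var_\nu f+q'\Var_\nu g$, that is
$$
2\Cov_\nu(f,g)\le(a-1)\Var_\nu f+(q'-1)\Var_\nu g .
$$
Since $(a-1)(q'-1)=\tilde\varrho^2$, we obtain (ii) by replacing $(f,g)$ with $(\lambda f,g/\lambda)$ for a suitable $\lambda>0$.

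Finally, the formula for the first marginal and $\pi'\le\pi$ give $F^{a-1}\le P^*G/m$. As $\|P^*G\|_{p'}\le M$, we get $\|F^a\|_{p'/a'}=\|F^{a-1}\|_{p'}^{a'}\le(M/m)^{a'}$.
\end{proof}

\begin{lem}\label{lem:moment}
Let $f$ be a combination of eigenvectors of $P^*P$ with eigenvalues at least $\varrho^2$. For any $\beta\ge2\log(1/\varrho)/\log\alpha'$, there holds
$$
\|f\|_s\le\varrho^{-2}s^\beta D^{1/2-1/s}\|f\|_2,\quad\forall\,s\ge2 .
$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
The operators $P$ and $P^*$ are contractions in every $L^s$. By the Riesz-Thorin theorem, $\|P\|_{s\to t}\le D^{1/s-1/t}$ whenever $(1/s,1/t)$ lies in the triangle with vertices $(0,0)$, $(1,1)$ and $(1/p,1/q)$. This triangle contains $(1/2,1/(2\alpha'))$, and thus $(1/s,1/(\alpha's))$ for all $s\ge2$.

Setting $s_k:=2(\alpha')^k$, we deduce $\|(P^*P)^k\|_{2\to s_k}\le D^{1/2-1/s_k}$. We may write $f=(P^*P)^k\tilde f$ with $\|\tilde f\|_2\le\varrho^{-2k}\|f\|_2$. By H\"older's inequality, for $s_{k-1}\le s\le s_k$, we obtain $\|f\|_s\le\varrho^{-2k}D^{1/2-1/s}\|f\|_2$, and $\varrho^{-2(k-1)}\le s^\beta$.
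\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
We fix $q$ and $0<\varrho_-<\varrho_+<1$, and we let $p$ vary in such a way that $\varrho\in[\varrho_-,\varrho_+]$. In this proof, the constants are uniform over that range. We fix $\beta$ admissible in Lemma~\ref{lem:moment} over the whole range, and we set $\gamma:=2+4\beta$. It is enough to find $C_*$ such that
\begin{equation}\label{eq:induction}
n(\pi,\varrho+\eps)\le C_*\eps^{-\gamma}D\quad\hbox{whenever}\quad\varrho_-\le\varrho<\varrho+\eps\le\varrho_+ .
\end{equation}
We argue by induction on $\lceil\log_2D\rceil$, simultaneously for all $\pi$, $\varrho$ and $\eps$. We apply Lemma~\ref{lem:greedy} with
$$
\tilde\varrho:=\varrho+\frac\eps4,\quad a:=1+\tilde\varrho^2(q-1),\quad\frac1{\tilde\alpha}:=\frac1a-\frac1q,\quad
L:=2\cdot4^\gamma(64\eps^{-2})^{\tilde\alpha},\quad m:=(D/L^2)^{1/\tilde\alpha},
$$
and we denote by $Y$ the span of the eigenvectors of $P^*P$ with eigenvalues larger than $(\varrho+\eps)^2$. We split the proof into three steps.

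\smallskip
{\sl Step 1. The means of the pieces.} Let $s_0$ be the exponent conjugate to $p'/a'$. We have $1/s_0=a'(1/p-1/a)\ge c\eps$, and (iii) gives $\|k_j\|_{s_0'}\le D^{1/s_0}L^C$. We set $s:=s_0(2+\log L)$, so that $2\le s\le C\eps^{-2}$. Interpolating with $\|k_j\|_1=1$, we get
$$
\|k_j\|_{s'}\le\|k_j\|_{s_0'}^{s_0/s}\le CD^{1/s}.
$$
Together with Lemma~\ref{lem:moment}, this yields
\begin{equation}\label{eq:means}
|\nu_j(f)|\le\|k_j\|_{s'}\|f\|_s\le C\eps^{-2\beta}D^{1/2}\|f\|_2,\quad\forall\,f\in Y.
\end{equation}

{\sl Step 2. The remainder.} We claim that there is a subspace $Z\subset L^2(\pi_1)$ of codimension at most $1+\frac12C_*\eps^{-\gamma}D$ such that
\begin{equation}\label{eq:rem}
\pi'(fg)\le\tfrac12(\varrho+\tfrac\eps2)\,\pi'(f^2+g^2)+\tfrac\eps4\quad\hbox{if }f\in Z,\ \|f\|_2=\|g\|_2=1 .
\end{equation}
Assume first $D\le L$, which covers the initialization of the induction. The operator $P'$ defined by $\pi_2(g\,P'f)=\pi'(fg)$ is a contraction in $L^1$ and $L^\infty$, and its norm in $L^a$ is at most $m\le L^{-1/\tilde\alpha}$ by (i). By interpolation, its norm in $L^2$ is at most $L^{-1/(2\tilde\alpha)}\le\eps/8$. We may thus take $Z=L^2(\pi_1)$.

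Assume now $D>L$. We define the probability measure
$$
\pi'':=z^{-1}\big(\pi'+\tfrac\eps4\,\pi_1\otimes\pi_2\big),\qquad z\le2 .
$$
Its marginals satisfy $\pi_i\le(4z/\eps)\pi_i''$. Because of (i), the associated Markov operator has norm from $L^a(\pi''_1)$ to $L^q(\pi''_2)$ at most
$$
z^{-1}(m+1)(4z/\eps)^{1+1/\tilde\alpha}\le64\eps^{-2}(D/L)^{1/\tilde\alpha}=(4^{-\gamma}D/2)^{1/\tilde\alpha}.
$$
The induction hypothesis applies to $\pi''$, $\tilde\varrho$ and $\eps/4$, and gives $n(\pi'',\varrho+\eps/2)\le\frac12C_*\eps^{-\gamma}D$. Let $Z$ be the space of the functions $f$ which satisfy $\pi_1(f)=0$ and are orthogonal in $L^2(\pi_1'')$ to the corresponding singular vectors. For $f\in Z$, we have
$$
\pi'(fg)=z\pi''(fg)\le\tfrac12(\varrho+\tfrac\eps2)\,z\pi''(f^2+g^2),
$$
which implies \eqref{eq:rem}.

\smallskip
{\sl Step 3. Conclusion.} For a unit vector $f\in Y\cap Z$, we set $g:=Pf/\|Pf\|_2$. We add up \eqref{eq:rem} and the inequalities (ii). Using the Cauchy-Schwarz inequality and $\sum\xi_j\nu_j(g)^2\le1$, we find
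$$
\varrho+\eps\le\pi(fg)\le\varrho+\frac{3\eps}4+\Big(\sum_j\xi_j\nu_j(f)^2\Big)^{1/2}.
$$
Hence $\sum\xi_j\nu_j(f)^2\ge\eps^2/16$. We sum this inequality over an orthonormal basis $(f_i)$ of $Y\cap Z$. The sum $\sum_i\nu_j(f_i)^2$ is the squared norm of the linear form $\nu_j$ on $Y\cap Z$, which is bounded by \eqref{eq:means}. Since $\sum\xi_j\le1$, we get $\dim(Y\cap Z)\le C\eps^{-\gamma}D$, with $C$ independent of $C_*$. Therefore
$$
\dim Y\le(C+1+C_*/2)\,\eps^{-\gamma}D,
$$
and \eqref{eq:induction} follows with $C_*:=2(C+1)$.
\end{proof}

\section{The spectrum of a positive operator}\label{sec:op}

In this section, we turn Proposition~\ref{prop:finite} into an inequality for vector valued functions, from which we deduce Theorem~\ref{theo:op}.

\subsection{A vector valued inequality}
For $\Phi=(f_1,\dots,f_N)\in X^N$, we denote by $|\Phi|$ the pointwise Euclidean norm, and we set $\|\Phi\|:=\||\Phi|\|_p$ and $T\Phi:=(Tf_i)_i$. We recall that $|T\Phi|\le T|\Phi|$ if $T\ge0$, and that $\|T\Phi\|\le\|T\|\|\Phi\|$ for any bounded $T$ by the Marcinkiewicz-Zygmund theorem.

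With $\cdot$ the Hermitian product of $\C^N$, we define
$$
[\Phi]:=\sup_{|e|=1}\|\Phi\cdot e\|_p,\qquad\delta(\Phi):=\sup_{|e|=1}\int|\Phi\cdot e|^2|\Phi|^{p-2}d\mu .
$$
Clearly $[T\Phi]\le\|T\|[\Phi]$, and H\"older's inequality gives
\begin{equation}\label{eq:delta}
[\Phi]^{\max(p,2)}\le\delta(\Phi)\le[\Phi]\quad\hbox{if }\|\Phi\|=1 .
\end{equation}
For two positive operators $T$ and $T'$, we finally set
$$
\Delta(T,T';\Phi):=\big\|(|T\Phi|-T'|\Phi|)_+\big\|_p .
$$

\begin{prop}\label{prop:key}
If $K$ satisfies {\rm (H$_M$)} with $M\ge1$ and $\|K\|\le1$, then
$$
\Delta(K,\varrho K;\Phi)\le C\big(M^\alpha\delta(\Phi)\big)^c
$$
for any $N$ and any $\Phi\in X^N$ with $\|\Phi\|=1$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By duality, we have to bound $|\int K\Phi\cdot\Psi|-\varrho\langle K|\Phi|,|\Psi|\rangle$ for $\Psi\in(X')^N$ of norm $1$. By density, we may assume that both functions are simple, namely
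$$
\Phi=\sum_{x\in A}r_xu_x\1_{E_x},\qquad\Psi=\sum_{y\in B}r'_yu'_y\1_{F_y},
$$
with $r_x,r'_y>0$, unit vectors $u_x,u'_y$, and two families of disjoint sets of positive finite measure. We define a measure on $A\times B$ by
$$
k(x,y):=r_xr'_y\langle K\1_{E_x},\1_{F_y}\rangle .
$$
Its mass is $|k|=\langle K|\Phi|,|\Psi|\rangle\le1$, and $\int K\Phi\cdot\Psi=k(u\cdot u')$.

Let $m_1(x):=\int_{E_x}|\Phi|^p$, and let $m_2(y)$ be the probability measure proportional to $\int_{F_y}(|\Psi|^{p'}+w^\alpha)$. Young's inequality gives $(w|\Psi|)^{q'}\le|\Psi|^{p'}+w^\alpha$, so that (H$_M$) implies
$$
k(fg)\le2M\|f\|_{L^p(m_1)}\|g\|_{L^{q'}(m_2)} .
$$

We fix $\eps\in(0,1)$ and we denote by $A_0$ the set where the first marginal of $k$ exceeds $\eps^{-p}m_1$. We have $m_1(A_0)\le\eps^p$, and thus $k(A_0\times B)\le m_1(A_0)^{1/p}\le\eps$ because $\|K\|\le1$. The probability measure
$$
\pi:=z^{-1}\big(\1_{A\setminus A_0}\,k+\eps\,m_1\otimes m_2\big),\qquad z\le|k|+\eps\le2,
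$$
satisfies $\eps m_i\le z\pi_i$ and $z\pi_1\le2\eps^{-p}m_1$. It therefore fulfills \eqref{eq:Phyp} with the constant $6M\eps^{-2}$, and Proposition~\ref{prop:finite} gives $n:=n(\pi,\varrho+\eps)\le C\eps^{-C}M^\alpha$.

Let $\varphi_1,\dots,\varphi_n$ be the corresponding orthonormal singular vectors in $L^2(\pi_1)$. For each of them,
$$
|\pi_1(u\varphi_i)|^2\le\sup_{|e|=1}\pi_1(|u\cdot e|^2)\le2z^{-1}\eps^{-p}\delta(\Phi).
$$
Splitting $u$ into its projection on these vectors and its orthogonal part, we obtain
$$
|\pi(u\cdot u')|\le\varrho+\eps+\big(2nz^{-1}\eps^{-p}\delta(\Phi)\big)^{1/2}.
$$
The measures $k$ and $z\pi$ differ by at most $2\eps$ in total variation, so that
$$
|k(u\cdot u')|\le\varrho|k|+5\eps+C\eps^{-C}\big(M^\alpha\delta(\Phi)\big)^{1/2}.
$$
If $M^\alpha\delta(\Phi)<1$, we conclude by taking for $\eps$ a small power of this number. Otherwise, the bound $\Delta\le1$ is enough.
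\end{proof}

Applying Proposition~\ref{prop:key} to $K/M$ and using \eqref{eq:delta}, we see that any $K$ satisfying (H$_M$) enjoys
\begin{equation}\label{eq:hom}
\Delta(K,\varrho K;\Phi)\le CM\|\Phi\|^{1-c}[\Phi]^c,\quad\forall\,\Phi\in X^N .
\end{equation}
We will use these estimates on the bases given by Lewis' lemma \cite{Lewis}, whose short proof we recall.

\begin{lem}\label{lem:Lewis}
Any subspace $Y\subset X$ of dimension $N$ has a basis $\Phi$ such that $\|\Phi\|=1$, $\delta(\Phi)=1/N$ and $\|T\Phi\|\ge|\det T_{|Y}|^{1/N}$ for any linear map $T:Y\to Y$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:Lewis}]
We choose $\Phi\in Y^N$ which maximizes the modulus of the determinant, relative to a fixed basis, under the constraint $\|\Phi\|\le1$. By homogeneity, $\|\Phi\|=1$ and $\|A\Phi\|\ge|\det A|^{1/N}$ for any matrix $A$. We take for $A$ the identity plus $t$ times the orthogonal projection on a unit vector $e$. Differentiating at $t=0$, we get $\int|\Phi\cdot e|^2|\Phi|^{p-2}=1/N$.
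\end{proof}

\subsection{The essential spectral radius}
For positive operators, we write $T\prec T'$ if $\Delta(T,T';\Phi_n)\to0$ for any bounded sequence $\Phi_n\in X^{N_n}$ such that $[\Phi_n]\to0$. We always have $T\prec T$, and the relation passes to norm limits. From \eqref{eq:hom}, we thus deduce
\begin{equation}\label{eq:prec}
K\prec\varrho K,\quad\forall\,K\in\HHH .
\end{equation}
The quantity $\Delta$ is subadditive with respect to the pair of operators, and
\begin{equation}\label{eq:prod}
\Delta(T_1T_2,T_1'T_2';\Phi)\le\Delta(T_1,T_1';T_2\Phi)+\|T_1'\|\,\Delta(T_2,T_2';\Phi).
\end{equation}
As a consequence, the relation $\prec$ is stable under products. By dominated convergence, it is also stable under series and strong integrals of operators with summable norms.

\begin{lem}\label{lem:ess}
If $T\prec T'$, then $\ress(T)\le r(T')$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:ess}]
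Assume that $\ress(T)>r(T')$, and choose $z$ with $|z|=\ress(T)$ such that $z-T$ is not Fredholm. It is a limit of Fredholm operators. By stability of the index, it cannot be upper semi-Fredholm. For any $N$, there is thus a subspace of dimension $N$ on which $z-T$ has norm at most $N^{-2}$, see \cite[Prop.~2.c.4]{LT}.

The basis $\Phi_N$ of that subspace given by Lemma~\ref{lem:Lewis} satisfies $\|(z-T)\Phi_N\|\le1/N$, and $[\Phi_N]\to0$ by \eqref{eq:delta}. Therefore $(|z|-T')|\Phi_N|\le e_N$ with $e_N\to0$ in $X$. Applying the positive operator $(|z|-T')^{-1}$, we get $\|\Phi_N\|\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:op}-(1) and (2)]
The first point follows from \eqref{eq:prec} and Lemma~\ref{lem:ess}. For the second one, we may assume $N:=\cN(T,\varrho+\eps)\ge1$. We apply Lemma~\ref{lem:Lewis} to the corresponding spectral subspace. Proposition~\ref{prop:key} gives
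$$
\varrho+\eps\le\|T\Phi\|\le\varrho+C(M^\alpha/N)^c,
$$
which is the desired bound.
\end{proof}

\subsection{Change of weight and number of eigenvalues}
The norm of $T$ may be much larger than its spectral radius. We first reduce it by means of the Schur test.

\begin{lem}\label{lem:Schur}
Let $T\ge0$, $s>r(T)$, and let $Y\subset X$ be finite dimensional. There exists a measurable function $h:E\to\R$ with countably many values such that $e^hY\subset X$ and $\|e^hTf\|_p\le s\|e^hf\|_p$ for any $f\in X_+$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:Schur}]
We fix $s_0\in(r(T),s)$ and a.e. positive functions $u_0\in X$ and $v_0\in X'$, where $u_0$ dominates the moduli of a basis of $Y$. The functions $u:=(s_0-T)^{-1}u_0$ and $v:=(s_0-T^*)^{-1}v_0$ satisfy $u\ge u_0/s_0$, $v>0$, $Tu\le s_0u$ and $T^*v\le s_0v$.

When $f\ge0$ is bounded by a multiple of $u$, H\"older's inequality gives $(Tf)^p\le(Tu)^{p-1}T(f^pu^{1-p})$, whence
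$$
\int(Tf)^pu^{1-p}v\le s_0^p\int f^pu^{1-p}v .
$$
This extends to $X_+$ by monotone convergence. We obtain $h$ by rounding $\frac1p\log(u^{1-p}v)$ down to a multiple of $\log(s/s_0)$. Since $e^hu\le(uv)^{1/p}\in X$, we have $e^hY\subset X$.
\end{proof}

Given such a function $h$ and an array $\chi(j,k)\ge0$ indexed by its values, we set
$$
T[\chi]f:=\sum_{j,k}\chi(j,k)\,\1_{h=j}\,T(\1_{h=k}f),\quad f\in X_+ .
$$
This expression is additive and monotone in $\chi$. We have $T[1]=T$ and $\|T[e^{j-k}]\|\le s$. All the arrays below are dominated by combinations of these two, and thus define bounded positive operators.

\begin{proof}[Proof of Theorem~\ref{theo:op}-(3)]
We have $M\ge r(T)=1$. We set
$$
\Lambda:=e^3/\varrho,\qquad R:=\tau^{-1}\log(\Lambda M),\qquad\eta:=R^{-1}\log(1/\varrho)\in(0,1).
$$
We denote by $Y$ the spectral subspace of the eigenvalues of modulus at least $\varrho^{1-\tau}$, and by $N\ge1$ its dimension. We split the proof into two steps.

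\smallskip
{\sl Step 1. An intermediate weight.} We apply Lemma~\ref{lem:Schur} with $s:=e^\eta$. For a function $\chi$ of the variable $y:=j-k+\log M$, we write $T\{\chi\}:=M^{-1}T[\chi(y)]$. Then $T\{1\}$ satisfies (H$_1$), and $\|T\{e^y\}\|\le e^\eta$. Since
\begin{equation}\label{eq:young}
e^{(1-\eta)y}\le(1-\eta)e^y+\eta,
\end{equation}
the operator $\widetilde T:=T\{e^{(1-\eta)y}\}$ has norm at most $2$.

The space $e^{(1-\eta)h}Y$ is contained in $X$, and $\widetilde T(e^{(1-\eta)h}f)=M^{-\eta}e^{(1-\eta)h}Tf$ for $f\in Y$. It is thus invariant under $\widetilde T$, with eigenvalues of modulus at least $M^{-\eta}\varrho^{1-\tau}=\varrho\Lambda^\eta$. Lemma~\ref{lem:Lewis} provides $\Phi$ such that
\begin{equation}\label{eq:low}
\|\Phi\|=1,\qquad\delta(\Phi)=1/N,\qquad\|\widetilde T\Phi\|\ge\varrho e^{3\eta}.
\end{equation}

{\sl Step 2. Averaging over a truncation level.} For $\sigma\in[0,R]$, the operator
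$$
K_\sigma:=T\{e^{(1-\eta)y}\1_{y\le\sigma}\}
$$
lies below both $\widetilde T$ and $e^\sigma T\{1\}$. Proposition~\ref{prop:key} thus applies to $K_\sigma/2$ with the constant $e^\sigma$.

We choose $\psi\in X'_+$ of norm $1$ such that $\langle|\widetilde T\Phi|,\psi\rangle=\|\widetilde T\Phi\|$. Since $|\widetilde T\Phi|\le|K_\sigma\Phi|+(\widetilde T-K_\sigma)|\Phi|$, we obtain
$$
\|\widetilde T\Phi\|\le\big\langle(\widetilde T-(1-\varrho)K_\sigma)|\Phi|,\psi\big\rangle+C(e^{\alpha\sigma}/N)^c .
$$
We integrate with respect to the probability measure $\nu(d\sigma):=(1-\varrho)^{-1}\varrho\eta e^{\eta\sigma}d\sigma$ on $[0,R]$, whose density is at most $C\eta$. The operator in the bracket becomes $T\{e^{(1-\eta)y}\omega(y)\}$, where
$$
\omega(y):=1-(1-\varrho)\,\nu(\sigma\ge y)=\min(1,\varrho e^{\eta y_+}).
$$
By \eqref{eq:young}, we have $e^{(1-\eta)y}\omega(y)\le\varrho(e^y+\eta)$. This operator therefore has norm at most $\varrho(e^\eta+\eta)\le\varrho e^{2\eta}$. Together with \eqref{eq:low}, we find
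$$
\varrho\eta\le\varrho(e^{3\eta}-e^{2\eta})\le C\eta\int_0^R(e^{\alpha\sigma}/N)^c\,d\sigma\le C\eta\,(e^{\alpha R}/N)^c .
$$
We conclude that $N\le Ce^{\alpha R}=C(\Lambda M)^{\alpha/\tau}$.
\end{proof}

We end this section with a constructive form of the spectral radius formula, which is needed for Theorem~\ref{theo:main}-(3).

\begin{lem}\label{lem:Gelfand}
If $T$ satisfies {\rm (H$_M$)} and $0<\eps\le M$, then
$$
\|T^l\|\le\exp\big(C(M/\eps)^{\alpha+1}\big)\,(r(T)+\eps)^l,\quad\forall\,l\ge0 .
$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:Gelfand}]
We apply Lemma~\ref{lem:Schur} with $s:=r(T)+\eps/3$, and we set $L:=\log(3M/\eps)$ and $n:=\lceil(3M/\eps)^\alpha\rceil$. Taking quantiles, we find $t_1,\dots,t_n$ such that $\int_{h\in I}w^\alpha\le1/n$ for each connected component $I$ of $\R\setminus\{t_1,\dots,t_n\}$. We write $j\sim k$ when $j$ and $k$ lie in the same component. The operator $T[\1_{j\sim k}]$ is block diagonal, and (H$_M$) bounds the norm of each block by $Mn^{-1/\alpha}\le\eps/3$.

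Let $\psi(t)\in[0,2nL]$ be the Lebesgue measure of $(-\infty,t]\cap\bigcup_i[t_i-L,t_i+L]$. We claim that
$$
e^{\psi(j)-\psi(k)}\le e^{j-k}+e^{-L}+\1_{j\sim k}.
$$
This is clear if $j\ge k$ or $j\sim k$. Otherwise, $[j,k]$ contains some $t_i$. Then either $[j,k]\subset[t_i-L,t_i+L]$ and $\psi(k)-\psi(j)=k-j$, or $\psi(k)-\psi(j)\ge L$.

We deduce $\|e^{\psi(h)}Te^{-\psi(h)}\|\le r(T)+\eps$, and thus $\|T^l\|\le e^{2nL}(r(T)+\eps)^l$.
\end{proof}

\section{The spectrum of a positive semigroup}\label{sec:sg}

In this section, we compare $S$ with the family obtained by giving the weight $\varrho$ to each occurrence of $W$ in the Dyson series.

We use two results of Weis \cite{Weis}. First, the growth bound of a positive semigroup on $L^p$ equals its spectral bound. Second, the convolution by a strongly continuous family $U$ of positive operators, with integrable norms, satisfies
\begin{equation}\label{eq:Weis}
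\|U*u\|_{L^p(\R_+;X)}\le\Big\|\int_0^\infty U(t)\,dt\Big\|\;\|u\|_{L^p(\R_+;X)} .
\end{equation}

We set $U_k:=W^{(*k)}*V$, with $U_0:=V$. From \eqref{eq:split}, we have $\|U_k(t)\|\le C_0e^{\kappa t}(C_0t)^k/k!$ and $S=\sum_kU_k$. In particular $\lambda_1\le\kappa+C_0$. We define
$$
S^\varrho:=\sum_{k\ge0}\varrho^kU_k=V+\varrho\,W*S^\varrho .
$$

\begin{lem}\label{lem:thin}
Assume \eqref{eq:split}, with $V,W\ge0$ and $W(t)\in\HHH$ for a.e. $t$. Then $\ress(S(t))\le\|S^\varrho(t)\|$ for any $t>0$. Moreover, for $\lambda>\lambda_\varrho$, there holds
\begin{equation}\label{eq:Srho}
\|S^\varrho(t)\|\le C_0\Big(1+\frac{C_0\Sigma(\lambda)}{\lambda-\kappa}\Big)e^{\lambda t},\qquad\Sigma(\lambda):=\sum_{k\ge0}\varrho^k\|\cW(\lambda)^k\|<\infty .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
We have $U_{k+1}=W*U_k$. From \eqref{eq:prec} and the stability properties of $\prec$, we get $U_k(t)\prec\varrho^kU_k(t)$ by induction. Hence $S(t)\prec S^\varrho(t)$, and the first claim follows from Lemma~\ref{lem:ess}.

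The function $\lambda\mapsto r(\cW(\lambda))$ is nonincreasing, so that $\Sigma(\lambda)<\infty$ for $\lambda>\lambda_\varrho$. Let $u(t):=e^{-\lambda t}S^\varrho(t)f$. Applying \eqref{eq:Weis} to each kernel $e^{-\lambda t}W^{(*k)}(t)$, whose integral is $\cW(\lambda)^k$, we get
$$
\|u\|_{L^p(\R_+;X)}\le\Sigma(\lambda)\,C_0(\lambda-\kappa)^{-1/p}\|f\| .
$$
The equation for $S^\varrho$ and H\"older's inequality then give
$$
\|u(t)\|\le C_0\|f\|+C_0(\lambda-\kappa)^{-1/p'}\|u\|_{L^p(\R_+;X)},
$$
which implies \eqref{eq:Srho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We split the proof into four steps.

\smallskip
{\sl Step 1. The function $r(\cW(\lambda))$.} For $f,g\ge0$, the function $\lambda\mapsto\langle\cW(\lambda)^kf,g\rangle$ is the Laplace transform of a nonnegative function, and is thus log-convex. Taking suprema and the limit $k\to\infty$, we see as in \cite{King} that $r(\cW(\lambda))$ is log-convex on $(\kappa,\infty)$. It is bounded by $C_0/(\lambda-\kappa)$.

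We claim that $r:=r(\cW(\lambda))\le1$ when $\lambda>\lambda_1$. We may assume $r>0$. Integrating \eqref{eq:prec}, we have $\cW(\lambda)\prec\varrho\cW(\lambda)$, so that $\ress(\cW(\lambda))<r$. Thus $r$ is a pole of the resolvent of the positive operator $\cW(\lambda)^*$, and there is a nonzero $\phi\ge0$ with $\cW(\lambda)^*\phi=r\phi$.

On the other hand, with $\cR:=(\lambda-\cL)^{-1}$, the Laplace transform of \eqref{eq:split} gives $\cW(\lambda)\cR\le\cR$. We deduce $r\cR^*\phi\le\cR^*\phi$. Since $\cR^*$ is positive and injective, the claim follows.

\smallskip
{\sl Step 2. Proof of (1).} Lemma~\ref{lem:thin} gives $\oess(S)\le\lambda_\varrho$. We set $d:=\kappa_0-\kappa$ and $\Gamma:=2C_0/d\ge2$, so that $r(\cW(\lambda_1-d/2))\le\Gamma$. By Step~1, we have
$$
r(\cW(\lambda_1-\vartheta d/2))\le\Gamma^\vartheta,\quad\forall\,\vartheta\in(0,1).
$$
For $\vartheta:=\log(1/\varrho)/\log(\Gamma/\varrho)$, there holds $\varrho\Gamma^\vartheta<1$. Hence $\lambda_\varrho\le\lambda_1-\vartheta d/2$, which is \eqref{eq:main}.

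\smallskip
{\sl Step 3. Proof of (2).} The structure of the spectrum in a half plane $\{\Re z\ge\lambda\}$ with $\lambda>\oess(S)$ is classical, see \cite[Sec.~V.3]{EN}. By (1), the positive semigroup $e^{-\lambda_1t}S(t)$ is quasi-compact, with spectral bound $0$.

For such a semigroup, $0$ is a pole of the resolvent, with nonnegative direct and dual eigenvectors, and it is the only spectral value on $i\R$. If the semigroup is also irreducible, this pole is algebraically simple, the eigenvectors are strictly positive, and the semigroup converges exponentially in norm to the rank one projection. We refer to \cite[C-III, Sec.~2--3, and C-IV, Sec.~2]{Nagel} and \cite[Chap.~14]{BKR}.

\smallskip
{\sl Step 4. Proof of (3).} We may assume $\lambda\le\lambda_1$. We set $\zeta:=(\lambda-\lambda_\varrho)/2$. The function $\varrho\,r(\cW(\cdot))$ is log-convex, smaller than $1$ on $(\lambda_\varrho,\infty)$, and at most $1/2$ at $\kappa+2C_0$. Therefore
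$$
\varrho\,r(\cW(\lambda-\zeta))\le2^{-\zeta/(2C_0)} .
$$
Moreover, $\cW(\lambda-\zeta)$ satisfies (H$_{M/\zeta}$). Lemma~\ref{lem:Gelfand} thus bounds $\Sigma(\lambda-\zeta)$, and \eqref{eq:Srho} gives $\|S^\varrho(t)\|\le C_2e^{(\lambda-\zeta)t}$, where $C_2\ge1$ is an explicit function of $p$, $q$, $C_0$, $M$ and $\zeta$.

Let $\Phi$ be the basis given by Lemma~\ref{lem:Lewis} of the spectral subspace of $\cL$ associated with $\{\Re z\ge\lambda\}$, and let $N$ be its dimension. We set $\Delta_k(t):=\Delta(U_k(t),\varrho^kU_k(t);\Phi)$, so that $\Delta_0=0$. From \eqref{eq:hom} and \eqref{eq:prod}, we have
$$
\Delta_{k+1}(t)\le\int_0^te^{\kappa(t-s)}\big(CM\|U_k(s)\|[\Phi]^c+C_0\Delta_k(s)\big)\,ds .
$$
Summing over $k$ and using Gr\"onwall's lemma, we get $\sum_k\Delta_k(t)\le CMC_0\,te^{(\kappa+C_0)t}[\Phi]^c$. Together with \eqref{eq:delta} and $\kappa<\lambda$, this yields
$$
1\le e^{-\lambda t}\|S(t)\Phi\|\le C_2e^{-\zeta t}+CMC_0\,te^{C_0t}N^{-c/\max(p,2)} .
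$$
We choose $t:=\zeta^{-1}\log(2C_2)$, and we conclude that $N\le(2CMC_0\,te^{C_0t})^{\max(p,2)/c}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AB}]
The iterated Duhamel formula gives \eqref{eq:split} for any $\kappa>s(\cB)$, with $W:=(S_\cB\cA)^{(*\ell)}$ and $V:=\sum_{j<\ell}(S_\cB\cA)^{(*j)}*S_\cB$. In that case,
$$
S^\varrho=\sum_{j\ge0}\varrho^{\lfloor j/\ell\rfloor}(S_\cB\cA)^{(*j)}*S_\cB\le\varrho^{-1}S_{\cB+\varrho^{1/\ell}\cA}.
$$
We conclude with the first part of Lemma~\ref{lem:thin} and the equality between growth bound and spectral bound.
\end{proof}

\section{Optimality and an example}\label{sec:ex}

\subsection{Optimality}
On a finite or countable product of copies of $\{-1,1\}$ with the uniform measure, we denote by $Q_\theta$ the Markov operator which multiplies each Walsh function $\prod_{i\in I}x_i$ by $\theta^{|I|}$, for $\theta\in(0,1)$. Bonami's inequality \cite{Bonami} states that $\|Q_\varrho\|_{p\to q}=1$.

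\begin{proof}[Proof of Theorem~\ref{theo:opt}]
We split the proof into two steps.

\smallskip
{\sl Step 1. The threshold.} On the infinite product, $Q_\varrho$ has spectral radius $1$, and each coordinate $x_i$ is an eigenfunction with eigenvalue $\varrho$. Thus equality holds in Theorem~\ref{theo:op}-(1).

Next, we take $\cB:=-I$ and $\cA:=Q_{\varrho^{1/\ell}}$. Then $W(t)=e^{-t}t^{\ell-1}Q_\varrho/(\ell-1)!$ and $\lambda_1=0$. For $\kappa>-1$ close to $-1$, we have
$$
\lambda_\varrho=s(\cB+\varrho^{1/\ell}\cA)=\varrho^{1/\ell}-1 .
$$
This number is an eigenvalue of $\cL$ of infinite multiplicity, so that it equals $\oess(S)$.

\smallskip
{\sl Step 2. The exponents.} The identity on $n$ points with the uniform probability satisfies $\|I\|_{p\to q}^\alpha=n$ and has $n$ eigenvalues equal to $1$. This settles Theorem~\ref{theo:op}-(2), as well as the case $\tau=1$ of Theorem~\ref{theo:op}-(3).

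We now fix $\tau\in(0,1)$. We endow $A:=\{-1,1\}^n$ and $B:=\{1,\dots,n\}\times\{-1,1\}$ with the uniform probabilities. We introduce the Markov operators
$$
\Pi f(i,\sigma):=\mathbb E(f\,|\,x_i=\sigma),\qquad\Pi^*g(x)=\frac1n\sum_ig(i,x_i),
$$
which satisfy $\Pi^*\Pi x_i=x_i/n$. For $n$ large, we set
$$
k:=\lceil\log^2n\rceil,\qquad\ell:=\Big\lceil\tau k+\frac{\log n}{\log(1/\varrho)}\Big\rceil\in[2,k].
$$
We consider the cycle of operators $T_1,\dots,T_k$ made of $\Pi$, then $\ell-2$ copies of the identity on $B$, then $\Pi^*$, and finally $k-\ell$ copies of $Q_\varrho$ on $A$.

From $L^p$ to $L^q$, the first $\ell$ operators have norm at most $(2n)^{1/\alpha}$, and the other ones have norm $1$. There are thus numbers $t_j>0$ with product $1$ such that $\|t_jT_j\|_{p\to q}\le(2n)^{\ell/(k\alpha)}$ for all $j$.

Let $E$ be the disjoint union of the $k$ spaces of the cycle, each with mass $1/k$, and let $T$ be the cyclic operator with blocks $t_jT_j$. Then
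$$
M^\alpha:=\|T\|_{p\to q}^\alpha\le k(2n)^{\ell/k}\le Cn^\tau\log^2n .
$$
The operator $T^k$ is block diagonal with Markov blocks, so that $r(T)=1$. Its first block has the eigenfunctions $x_1,\dots,x_n$, with eigenvalue $\varrho^{k-\ell}/n\ge\varrho^{(1-\tau)k}$. Hence $\cN(T,\varrho^{1-\tau})\ge n$. Letting $n\to\infty$, we see that no exponent smaller than $\alpha/\tau$ is possible.
\end{proof}

\subsection{A mutation-selection equation with Cantor kernel}\label{ssec:Cantor}
In $X=L^2(\R)$, we consider
$$
\cL f:=J*f-Uf,\qquad\cA f:=J*f,\qquad\cB f:=-Uf .
$$
Here $J$ is the law of $\sum_{k\ge1}\pm3^{-k}$, with independent fair signs. The potential $U\ge0$ is continuous, tends to infinity at infinity, and satisfies $U\le1/2$ on $[-1,1]$.

\smallskip
{\bf Condition (HS).} By a theorem of Oberlin \cite{Oberlin}, convolution with the Cantor measure maps $L^2$ into $L^q_{\rm loc}$ for some $q>2$. For $t>0$, the operator $W(t):=e^{-tU}\cA$ is the norm limit of $\1_{[-R,R]}W(t)$, and thus belongs to $\HHH$. We have \eqref{eq:split} with $V:=S_\cB$, $C_0=1$ and $\kappa=0$. Testing the self-adjoint operator $\cL$ on $\1_{[-1,1]}$, we get $\lambda_1\ge\kappa_0:=1/4$.

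\smallskip
{\bf Irreducibility.} If $L^2(F)$ is invariant under $S$, then $F+y\subset F$ up to a null set for $J$-a.e. $y$, and by continuity for every $y$ in the support of $J$. This support is symmetric and generates a dense subgroup of $\R$, so that $F$ is trivial.

\smallskip
Theorem~\ref{theo:main} and Corollary~\ref{cor:AB} thus give the exponential stability of $f_1$, together with the bounds
$$
\oess(S)\le s(\cB+\varrho\cA),\qquad\lambda_1-\oess(S)\ge\frac{\log(1/\varrho)}{8\log(8/\varrho)},\qquad\varrho=(q-1)^{-1/2}.
$$

Let us finally check that compactness fails. We have $\hat J(\xi)=\prod_k\cos(2\pi3^{-k}\xi)$, so that $\hat J(3^n+\xi)\to\hat J(1)\hat J(\xi)$, with $\hat J(1)\ne0$. Setting $e_n(x):=e^{2i\pi3^nx}$, we deduce that, strongly,
$$
e_n^{-1}(S_\cB\cA)^{(*\ell)}(t)\,e_n\to\hat J(1)^\ell\,(S_\cB\cA)^{(*\ell)}(t).
$$
Since $e_nf\to0$ weakly for every $f$, none of these operators is compact for $t>0$.

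Moreover, each convolution power of $J$ is of pure type by the Jessen-Wintner theorem, and its Fourier transform does not vanish at infinity. It is therefore singular. As $S(t)$ is dominated by the convolution with $\sum_k t^kJ^{*k}/k!$, no nontrivial minorization $S(t)f\ge g_0\langle f,\psi_0\rangle$ can hold on $X_+$.

\end{document}
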